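\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathrm{C}}

\begin{document}
\title{Nilpotent subgroups of maximal order in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nilpotent subgroups of maximal order in a finite group need not be conjugate. In fact, for every positive integer $m$, there is a solvable group of Fitting length at most three in which these subgroups form exactly $m$ conjugacy classes, and subgroups from different classes are not isomorphic. The same construction shows that finding the largest order of a nilpotent subgroup of a solvable permutation group is NP-hard.

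The bound on the Fitting length is best possible: we prove that conjugacy holds in every metanilpotent group. We also show that it can fail in a group with no non-trivial solvable normal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether the nilpotent subgroups of maximal order in a finite group are conjugate, as the $p$-subgroups of maximal order are. We show that they need not be, even in a solvable group, and we find the exact Fitting length at which conjugacy breaks down.

All groups in this paper are finite. Let $n(G)$ denote the largest order of a nilpotent subgroup of a group $G$. A nilpotent subgroup of order $n(G)$ is called \emph{large}. We write $F(G)$ for the Fitting subgroup of $G$, and we say that $G$ is \emph{metanilpotent} if $G/F(G)$ is nilpotent, that is, if $G$ is solvable of Fitting length at most two.

In a solvable group $G$, the maximal nilpotent subgroups that contain $F(G)$ are the nilpotent injectors, and they form one conjugacy class \cite{FGH,Mann}. In 1975 Bialostocki \cite{Bia75} proved that if $G$ has abelian Sylow $2$-subgroups and $F(G)$ has odd order, then every large nilpotent subgroup contains $F(G)$. Hence the large nilpotent subgroups of a group of odd order are conjugate. This argument does not extend to all solvable groups, because a nilpotent linear group can be larger than the space on which it acts. That phenomenon is tied to Fermat and Mersenne primes, and it goes back to Burnside \cite{Burnside}; see also \cite{Glauberman,Wolf}. Later, Bialostocki \cite{Bia82} studied a variant of the conjugacy problem based on subgroups of class at most two, which we do not treat here, and Vdovin \cite{Vdovin} described the large nilpotent subgroups of the simple groups. As far as we know, the conjugacy of large nilpotent subgroups has remained undecided, both in general and for solvable groups. Our first theorem settles both cases.

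\begin{thm}\label{t: solvable}
For each positive integer $m$ there is a solvable group of order $(2^{17}3^47^4)^m$ and Fitting length at most three that has exactly $m$ conjugacy classes of large nilpotent subgroups. Subgroups from different classes are not isomorphic.
\end{thm}

For $m=2$ we obtain a group of order $2^{34}3^87^8$ with two non-isomorphic large nilpotent subgroups, each of order $2^{17}3^47^4$.

In Section~\ref{s: solvable} we attach a solvable group to each square matrix over $\F_2$, and we determine all of its large nilpotent subgroups (Proposition~\ref{p: matrix}). Theorem~\ref{t: solvable} comes from a triangular matrix. Adjacency matrices of graphs give the following two corollaries of the same proposition.

\begin{cor}\label{c: many}
There are infinitely many solvable groups $G$ that have more than $|G|^{1/66}$ conjugacy classes of large nilpotent subgroups.
\end{cor}

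\begin{cor}\label{c: np}
Given generators of a permutation group $G$ and an integer $k$, it is NP-complete to decide whether $n(G)\geq k$. This remains so for solvable $\{2,3,7\}$-groups of Fitting length at most three.
\end{cor}

Our second theorem shows that the Fitting length in Theorem~\ref{t: solvable} cannot be lowered. It places no restriction on the primes involved, so it covers groups in which the large nilpotent subgroups are not injectors.

\begin{thm}\label{t: meta}
The large nilpotent subgroups of a metanilpotent group are conjugate.
\end{thm}

We prove Theorem~\ref{t: meta} in Section~\ref{s: meta}. In Section~\ref{s: other} we turn to groups with no non-trivial solvable normal subgroup, and show that conjugacy fails there too (Theorem~\ref{t: semisimple}). None of the proofs uses the classification of finite simple groups or a computer.

\section{Large nilpotent subgroups of solvable groups}\label{s: solvable}

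This section contains the proofs of Theorem~\ref{t: solvable} and Corollaries~\ref{c: many} and~\ref{c: np}. For a nilpotent group $X$ and a prime $p$, we write $X=X_p\times X_{p'}$, where $X_p$ is the Sylow $p$-subgroup. The largest power of $p$ dividing a positive integer $k$ is denoted by $k_p$.

We need the following results of P.~Hall \cite[Chapter~I, \S\S4--5]{DH}. Let $X$ be a solvable group, and choose a Hall $p'$-subgroup of $X$ for each prime $p$. The intersection of the normalizers of these subgroups is called a \emph{system normalizer} of $X$. System normalizers are nilpotent, they are conjugate in $X$, and each of them maps onto every nilpotent quotient of $X$.

Let $F$ be a nilpotent normal subgroup of a group $G$, and let $\mathcal X$ be the set of subgroups $X$ with $F\leq X\leq G$ and $X/F$ nilpotent. We define the \emph{weight} of $X\in\mathcal X$ to be
\[
w(X)=|X:F|\prod_p|\C_{F_p}(H_p)|,
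\]
where $H_p$ is any Hall $p'$-subgroup of the solvable group $X$. The first lemma is a convenient form of standard facts about nilpotent supplements.

\begin{lem}\label{l: weight}
We have $n(G)=\max_{X\in\mathcal X}w(X)$. The map $N\mapsto NF$ induces a bijection from the conjugacy classes of large nilpotent subgroups of $G$ to the conjugacy classes of members of $\mathcal X$ of maximal weight.
\end{lem}

\begin{proof}
Let $X\in\mathcal X$, and let $N$ be a nilpotent subgroup with $NF=X$. For each prime $p$, the group $N_{p'}F_{p'}$ is a Hall $p'$-subgroup of $X$ normalized by $N$. Hence $N$ lies in a system normalizer of $X$. By Hall's results, the system normalizers are therefore exactly the maximal nilpotent supplements to $F$ in $X$.

Let $D$ be one of them and put $C=\C_{F_p}(D_{p'})$. Then $D\cap F_p\leq C$. Also $D$ normalizes $C$ and $DC=D_pC\times D_{p'}$ is nilpotent, so $C\leq D$. Since $F_{p'}$ centralizes $F_p$, we obtain
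\[
D\cap F_p=C=\C_{F_p}(D_{p'}F_{p'}).
\]
It follows that $|D|=|X:F||D\cap F|=w(X)$. Thus the nilpotent subgroups $N$ with $NF=X$ have order at most $w(X)$, and those of order $w(X)$ form one conjugacy class of $X$. Both assertions follow.
\end{proof}

Next we introduce the two linear groups from which our examples are built.

Let $V=\F_4^3$, and let $L\cong C_3\wr S_3$ be the group of all monomial matrices in $\GL_3(4)$. Let $P\cong C_3\wr C_3$ be its Sylow $3$-subgroup, and let $\delta\colon L\to\F_2$ be the homomorphism with kernel $P$. We fix the permutation matrix $\tau\in L$ of a transposition. Composing the determinant with an isomorphism from $\F_4^\times$ to $\{1,2,4\}\leq\F_7^\times$ gives a homomorphism $\chi\colon L\to\F_7^\times$ with $\chi(\tau)=1$.

Let $W=\F_7^4$, and let $S$ be a Sylow $2$-subgroup of $\GL_4(7)$. The determinant maps $S$ onto the Sylow $2$-subgroup $\{\pm1\}$ of $\F_7^\times$, so the formula $\det s=(-1)^{\varepsilon(s)}$ defines a surjective homomorphism $\varepsilon\colon S\to\F_2$. We have $|P|=3^4$ and $|S|=2^{11}$, and we put
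\[
\rho=\frac{|P||S|}{|V||W|}=\frac{2592}{2401}.
\]
All that we need to know about this number is that $1<\rho<\rho^3<2$.

\begin{lem}\label{l: local}\leavevmode
\begin{enumerate}
\item If $1<Q\leq S$, then $|Q||\C_W(Q)|<|W|$.
\item If $1<R<P$, then $|R||\C_V(R)|<|V|$.
\item We have $\C_V(P)=0$, $\chi(P)\neq1$ and $\C_L(P)\leq P$.
\end{enumerate}
\end{lem}

\begin{proof}
By Maschke's theorem, $Q$ acts faithfully on a complement to $\C_W(Q)$ in $W$, of dimension $d$ say. For $d=1,2,3,4$, the number $|\GL_d(7)|_2$ is $2$, $32$, $64$, $2048$, respectively. In each case it is less than $7^d$, which proves (i).

In the same way $R$ embeds in $\GL_d(4)$, where $d$ is the codimension of $\C_V(R)$ in $V$. Since $R\neq P$, its order is at most $3$, $9$, $27$ for $d=1,2,3$, respectively. This proves (ii).

Assertion (iii) holds because $P$ contains the group of all diagonal matrices in $\GL_3(4)$, which is its own centralizer in $L$.
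\end{proof}

Let $(l,s)\in L\times S$ act on $V$ as $l$ and on $W$ as $\chi(l)s$, and form the semidirect product $E=(V\times W)\rtimes(L\times S)$. Now let $M=(M_{ij})$ be an $m\times m$ matrix over $\F_2$. For $s=(s_1,\dots,s_m)\in S^m$ we put
\[
\lambda_j(s)=\sum_{i=1}^m\varepsilon(s_i)M_{ij},\qquad j=1,2,\dots,m,
\]
and we define
\begin{align*}
K_M&=\{(l,s)\in L^m\times S^m:\delta(l_j)=\lambda_j(s)\text{ for }j=1,2,\dots,m\},\\
G_M&=(V^m\times W^m)\rtimes K_M\leq E^m.
\end{align*}
The projection from $K_M$ to $S^m$ is surjective with kernel $P^m$. Hence $G_M$ is solvable, it has Fitting length at most three, and its order is $(2^{17}3^47^4)^m$. The elements
\[
\bigl((\tau^{\lambda_1(s)},\dots,\tau^{\lambda_m(s)}),s\bigr),\qquad s\in S^m,
\]
form a Sylow $2$-subgroup of $K_M$, which we identify with $S^m$.

Write $V_j$, $W_j$ and $P_j$ for the $j$th direct factors of $V^m$, $W^m$ and $P^m$. Given $I\subseteq\{1,2,\dots,m\}$, let $M[I]$ be the principal submatrix of $M$ indexed by $I$, and define
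\[
P_I=\prod_{j\in I}P_j,\qquad
S_I=\{s\in S^m: s_j=1\text{ for }j\notin I,\ \lambda_j(s)=0\text{ for }j\in I\}.
\]
Since $\varepsilon$ is surjective, $|S_I|=|S|^{|I|}2^{-\rank M[I]}$. The group $S_I$ centralizes $P_I$. For $j\notin I$, the group $P_I$ centralizes $V_j$ and $W_j$, and $S_I$ centralizes $W_j$. Consequently
\begin{equation}\label{e: NI}
N_I=\Bigl(\prod_{j\notin I}V_j\rtimes S_I\Bigr)\times P_I\times\prod_{j\notin I}W_j
\end{equation}
is a nilpotent subgroup of $G_M$. Its order is $(|V||W|)^m\,u(I)$, where
\[
u(I)=\rho^{|I|}\,2^{-\rank M[I]}
\]
and $u(\varnothing)=1$.

\begin{prop}\label{p: matrix}
The subgroups $N_I$ for which $u(I)$ is maximal form a set of representatives for the conjugacy classes of large nilpotent subgroups of $G_M$. In particular, $n(G_M)=(2^67^4)^m\max_Iu(I)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{l: weight} with $F=V^m\times W^m$. The members of $\mathcal X$ are the groups $FY$, where $Y$ is a nilpotent subgroup of $K_M$. Write $Y=Q\times R$, where $Q$ is a $2$-group and $R\leq P^m$. After conjugating, we may suppose that $Q\leq S^m$. The groups $W^mR$ and $V^mY$ are Hall $2'$- and $7'$-subgroups of $FY$, so
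\[
w(FY)=|Q||R|\prod_{j=1}^m|\C_{V_j}(R)||\C_{W_j}(Y)|.
\]
Let $Q^{(j)}\leq S$ and $R^{(j)}\leq P$ be the $j$th coordinate projections of $Q$ and $R$, and let $I=\{j:R^{(j)}=P\}$.

Suppose that $j\in I$. By Lemma~\ref{l: local}(iii), we have $\C_{V_j}(R)=0$, and some element of $R$ acts on $W_j$ as a non-trivial scalar, so $\C_{W_j}(Y)=0$. Furthermore, each $s\in Q$ centralizes $R$, so $\tau^{\lambda_j(s)}$ centralizes $P$. Hence $\lambda_j(s)=0$.

It follows that the kernel of the projection of $Q$ to the coordinates outside $I$ lies in $S_I$. Thus
\[
|Q|\leq|S_I|\prod_{j\notin I}|Q^{(j)}|\qquad\text{and}\qquad|R|\leq|P_I|\prod_{j\notin I}|R^{(j)}|.
\]
Using parts (i) and (ii) of Lemma~\ref{l: local}, we deduce that
\[
w(FY)\leq|S_I||P_I|\prod_{j\notin I}|R^{(j)}||\C_V(R^{(j)})||Q^{(j)}||\C_W(Q^{(j)})|
\leq|S_I||P_I|(|V||W|)^{m-|I|}=|N_I|.
\]
If equality holds throughout, then $Q^{(j)}$ and $R^{(j)}$ are trivial for $j\notin I$, and then $Q=S_I$ and $R=P_I$; that is, $FY=FN_I$. Conversely, the formula for the weight gives $w(FN_I)=|N_I|$ for every $I$.

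Therefore the members of $\mathcal X$ of maximal weight are the conjugates of the groups $FN_I$ with $u(I)$ maximal. Distinct sets $I$ give non-conjugate groups, because the Sylow $3$-subgroup $P_I$ of $FN_I/F$ is normal in $G_M/F\cong K_M$.
\end{proof}

It remains to choose the matrix $M$.

\begin{proof}[Proof of Theorem~\ref{t: solvable}]
Let $M_{ij}=1$ if $i<j$, and $M_{ij}=0$ otherwise. If $I$ is non-empty, then $M[I]$ has rank $|I|-1$, so $u(I)=\rho(\rho/2)^{|I|-1}$. Since $1<\rho<2$, the function $u$ is maximal precisely on the singletons. By Proposition~\ref{p: matrix}, the group $G_M$ has exactly $m$ classes of large nilpotent subgroups, represented by $N_{\{1\}},\dots,N_{\{m\}}$.

By \eqref{e: NI}, the Sylow $2$-subgroup of $N_{\{i\}}$ is $\bigl(\prod_{j\neq i}V_j\bigr)\rtimes S$, where $s\in S$ acts trivially on $V_j$ for $j<i$ and as $\tau^{\varepsilon(s)}$ for $j>i$. As $|[V,\tau]|=4$, the derived subgroup of this $2$-group has order $4^{m-i}|S'|$. Hence no two of the groups $N_{\{i\}}$ are isomorphic.
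\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c: many} and~\ref{c: np}]
Let $\Gamma$ be a graph on $\{1,2,\dots,m\}$ of maximum degree at most three. Let $M$ be its adjacency matrix over $\F_2$ and $\alpha$ its independence number.

Consider a set $I$ of vertices, let $r=\rank M[I]$, and choose $r$ rows that span the row space of $M[I]$. Each non-zero column of $M[I]$ has a non-zero entry in one of these rows, so there are at most $3r$ non-zero columns. The zero columns are indexed by an independent set. Hence $|I|\leq\alpha+3r$, and
\[
u(I)\leq\rho^\alpha(\rho^3/2)^r.
\]
It follows that $u(I)\leq\rho^\alpha$, with equality if and only if $I$ is an independent set of size $\alpha$. By Proposition~\ref{p: matrix}, the classes of large nilpotent subgroups of $G_M$ correspond bijectively to the largest independent sets of $\Gamma$, and $n(G_M)=(2^67^4)^m\rho^\alpha$.

If $\Gamma$ is a disjoint union of $t$ triangles, then there are $3^t$ classes. Since $2^{17}3^47^4<3^{22}$, we have $|G_M|<3^{66t}$. This proves Corollary~\ref{c: many}.

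For Corollary~\ref{c: np}, note that $G_M\leq E^m$ acts faithfully on $m|E|$ points. As $E$ is a fixed group, generators for this action can be written down in polynomial time. For an integer $0\leq a\leq m$, we have $\alpha\geq a$ if and only if $n(G_M)\geq(2^67^4)^{m-a}(2^{11}3^4)^a$. Deciding whether $\alpha\geq a$ is NP-complete for graphs of maximum degree at most three \cite{GJS}, so our problem is NP-hard. It lies in NP because a subgroup of $G$ has a generating set of size at most $\log_2|G|$, and membership, order and nilpotency can be determined in polynomial time for permutation groups \cite{Seress}.
\end{proof}

\section{Large nilpotent subgroups of metanilpotent groups}\label{s: meta}

In this section we prove Theorem~\ref{t: meta}. We begin with a restriction on nilpotent linear groups that are at least as large as their modules. The estimates are of the same kind as those in \cite{Burnside,Wolf}.

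\begin{lem}\label{l: linear}
Let $p$ be a prime, let $B$ be a nilpotent group, and let $U$ be a faithful irreducible $\F_pB$-module with $|B|\geq|U|$. If $|B|$ is not a prime power, then every prime divisor of $|B|$ divides $p-1$.
\end{lem}

\begin{proof}
Let $\F_q=\End_B(U)$ and $d=\dim_{\F_q}U$. The centre of $B$ embeds in $\F_q^\times$, so each prime divisor $s$ of $|B|$ divides $q-1$. In particular, $q-1$ is not a prime power. It suffices to prove that $q=p$, so suppose that $q>p$.

The $\F_q$-span of $B_s$ in $\End_{\F_q}(U)$ is a semisimple algebra. Its centre commutes with $B$ and so equals $\F_q$. Hence it is a full matrix algebra over $\F_q$, of degree $d_s$ say, and $B_s$ embeds in $\GL_{d_s}(q)$. These algebras commute with one another and generate $\End_{\F_q}(U)$, so $d=\prod_sd_s$.

We claim that, for each such prime $s$ and each positive integer $e$,
\begin{equation}\label{e: sylow}
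|\GL_e(q)|_s=\prod_{i=1}^e(q^i-1)_s\leq(q-1)_s\,q^{e-1}.
\end{equation}
Note that $(e!)_s\leq s^{(e-1)/(s-1)}\leq2^{e-1}$. If $s$ is odd or $q\equiv1\pmod4$, then $(q^i-1)_s=(q-1)_s\,i_s$, and \eqref{e: sylow} follows because $2(q-1)_s\leq q-1$. Otherwise $s=2$ and $q\equiv3\pmod 4$. Then $q$ is an odd power of $p$, so $q\geq p^3$ and $(q+1)_2=(p+1)_2$. Now $(q^i-1)_2$ equals $2$ for odd $i$ and $(q+1)_2\,i_2$ for even $i$, so it is at most $(p+1)\,i_2$ in both cases. Hence the product in \eqref{e: sylow} is at most $2(2p+2)^{e-1}\leq2q^{e-1}$, which proves the claim.

Since $\sum_s(d_s-1)\leq d-1$, we obtain $|B|\leq(q-1)q^{d-1}<|U|$, a contradiction.
\end{proof}

The first step in the next proof is the measuring argument of Chermak and Delgado \cite{CD}.

\begin{prop}\label{p: unique}
Let a nilpotent group $B$ act on a nilpotent group $F$ in such a way that $B_p$ centralizes $F_p$ for each prime $p$. Then the function $f(Z)=|Z||\C_F(Z)|$ attains its maximum at exactly one subgroup $Z$ of $B$.
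\end{prop}

\begin{proof}
For subgroups $X$ and $Y$ of $B$ we have
\[
|X||Y|\leq|\langle X,Y\rangle||X\cap Y|\quad\text{and}\quad
|\C_F(X)||\C_F(Y)|\leq|\C_F(X\cap Y)||\C_F(\langle X,Y\rangle)|.
\]
Hence $f(X)f(Y)\leq f(\langle X,Y\rangle)f(X\cap Y)$, and the subgroups at which $f$ is maximal are closed under joins and intersections. Let $X$ be the least of them and $Y$ the greatest. Since $f$ is invariant under conjugation, $X$ is normal in $B$. On replacing $B$ by $Y/X$ and $F$ by $\C_F(X)$, we may assume that $f$ is maximal at both $1$ and $B$. We must show that $B=1$, so suppose otherwise.

Each $F_p$ has a $B$-invariant normal series whose factors are irreducible $\F_pB$-modules. Let $U_1,\dots,U_t$ be those factors, for all primes $p$, on which $B$ acts non-trivially, and let $C_i=\C_B(U_i)$. The group $B$ acts on $F_p$ through a $p'$-quotient, so fixed points on the factors lift to fixed points in $F_p$. Also, a normal subgroup of $B$ fixes either all of $U_i$ or only its zero vector. Therefore, for $Z\trianglelefteq B$,
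\begin{equation}\label{e: normal}
f(Z)=|Z||\C_F(B)|\prod_{i:\,Z\leq C_i}|U_i|.
\end{equation}
The inequality $f(C_i)\leq f(B)$ now gives $|B:C_i|\geq|U_i|$, and the equality $f(1)=f(B)$ gives $|B|=\prod_i|U_i|$.

Let $r$ be the largest prime divisor of $|B|$. By the last equation, the characteristic $p$ of any $U_i$ is at most $r$, so $r$ does not divide $p-1$. If $B_r$ acts non-trivially on $U_i$, then Lemma~\ref{l: linear} shows that $B/C_i$ is an $r$-group. Thus each $U_i$ is centralized by exactly one of $B_r$ and $B_{r'}$, and \eqref{e: normal} yields
\[
f(B_r)f(B_{r'})=f(1)f(B).
\]
By maximality, $f(B_r)=f(1)$; that is, $|B_r|=|F:\C_F(B_r)|$. However, this index is coprime to $r$, because $B_r$ centralizes $F_r$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: meta}]
Let $G$ be metanilpotent, and put $F=F(G)$ and $B=G/F$. For each prime $p$, fix a Hall $p'$-subgroup $H_p$ of $G$. Then $H_p\cap F=F_{p'}$ centralizes $F_p$, and $H_p/F_{p'}$ is naturally isomorphic to $B_{p'}$. Hence conjugation by $H_p$ defines an action of $B_{p'}$ on $F_p$, which we extend to $B$ by letting $B_p$ act trivially. Together these give an action of $B$ on $F$ that satisfies the hypothesis of Proposition~\ref{p: unique}.

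If $F\leq X\leq G$, then $X\cap H_p$ is the preimage of $(X/F)_{p'}$ in $H_p$, so it is a Hall $p'$-subgroup of $X$. Consequently $w(X)=f(X/F)$. By Proposition~\ref{p: unique} there is just one subgroup of maximal weight, and the theorem follows from Lemma~\ref{l: weight}.
\end{proof}

\section{Large nilpotent subgroups of other groups}\label{s: other}

The examples of Section~\ref{s: solvable} depend on the action of a group on its Fitting subgroup. We finish by showing that conjugacy can also fail when that subgroup is trivial.

\begin{thm}\label{t: semisimple}
There is a group with socle $\PSL_2(8)^{30}\times\PSL_2(7)^{28}$, and abelian quotient by the socle, whose large nilpotent subgroups are not all conjugate.
\end{thm}

Let $(T,p,q)$ be one of the triples
\[
(\PSL_2(8),2,3),\qquad(\PSL_2(8),7,3),\qquad(\PSL_2(7),7,2).
\]
We use the following facts, which hold in each case \cite{Atlas}.
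\begin{enumerate}
\item[(a)] Every element of $T$ has prime power order, and the largest Sylow subgroups of $T$ are the Sylow $q$-subgroups, of order at most $9$.
\item[(b)] We have $\Aut(T)=T\rtimes\langle\varphi\rangle$, where $\varphi$ has order $q$.
\item[(c)] A Sylow $p$-subgroup of $T$ is its own centralizer in $\Aut(T)$.
\end{enumerate}
A \emph{block} of type $(T,p,q)$ is a group $T^p\rtimes(\Z_p\times\Z_q)$, where the cyclic group $\Z_p$ permutes the $p$ factors regularly and a generator of $\Z_q$ acts as $\varphi$ on every factor. For $Y\leq\Z_p\times\Z_q$, let $\mu(Y)$ be the largest value of $|N\cap T^p|$, taken over the nilpotent subgroups $N$ of the block whose image in $\Z_p\times\Z_q$ is $Y$.

\begin{lem}\label{l: block}
We have
\[
\mu(1)=\mu(\Z_q)=(|T|_q)^p,\qquad\mu(\Z_p)=(|T|_p)^p,\qquad\mu(\Z_p\times\Z_q)<\mu(\Z_p)/q.
\]
In particular, $\mu(Y_1)\geq\mu(Y_2)$ whenever $Y_1\leq Y_2$.
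\end{lem}

\begin{proof}
Let $N$ be nilpotent with image $Y$, and put $D=N\cap T^p$. By (a), each projection of $D$ to $T$ has prime power order, at most $|T|_q$. Hence $|D|\leq(|T|_q)^p$. For $Y=1$ and $Y=\Z_q$, a Sylow $q$-subgroup of $T^pY$ attains this bound.

Now suppose that $\Z_p\leq Y$. Then some $p$-element $g$ of $N$ permutes the factors transitively. The projections of $D$ are therefore isomorphic, so $D$ is an $s$-group for some prime $s$. If $s\neq p$, then $g$ centralizes $D$, so $D$ projects injectively to each factor and $|D|\leq9<(|T|_p)^p/q$. If $s=p$, then $|D|\leq(|T|_p)^p$, and for $Y=\Z_p$ a Sylow $p$-subgroup of $T^pY$ attains this bound.

Finally, suppose that $s=p$ and $Y=\Z_p\times\Z_q$. Some $q$-element of $N$ induces an outer automorphism on every factor, and it centralizes $D$. By (c), no projection of $D$ is a Sylow $p$-subgroup of $T$. Hence $|D|\leq(|T|_p/p)^p<(|T|_p)^p/q$.
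\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: semisimple}]
Define
\[
A=\{x\in\Z_2^4:x_1+x_2+x_3+x_4=0\},\qquad B=\Z_3,\qquad C=\{z\in\Z_7^3:z_1+z_2+z_3=0\}.
\]
Let $K=(A\times B\times C)^2$, with elements written $(x,y,z,x',y',z')$. We take fourteen blocks $D_e\rtimes(\Z_p\times\Z_q)$, one for each of the homomorphisms $\pi_e\colon K\to\Z_p\times\Z_q$ listed in Table~\ref{table}.

\begin{table}[ht]
\begin{tabular}{lll}
Type & Values of the homomorphisms $\pi_e$ & $\mu(1)/\mu(\Z_p)$\\
\hline\\[-8pt]
$(\PSL_2(8),2,3)$ & $(x_i,y)$ and $(x_i',y')$, for $i=1,2,3,4$ & $a=(9/8)^2$\\
$(\PSL_2(8),7,3)$ & $(z_1,y)$ and $(z_1',y')$ & $b=(9/7)^7$\\
$(\PSL_2(7),7,2)$ & $(z_i,x_1')$ and $(z_i',x_1)$, for $i=2,3$ & $c=(8/7)^7$\\[6pt]
\end{tabular}
\caption{The fourteen blocks.}\label{table}
\end{table}

Let $K$ act on $D_e$ through $\pi_e$, and put $D=\prod_eD_e$ and $G=D\rtimes K$. No non-trivial element of $K$ induces an inner automorphism of $D$. Hence $\C_G(D)=1$, and $D\cong\PSL_2(8)^{30}\times\PSL_2(7)^{28}$ is the socle of $G$.

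Write $\mu_e$ for the function $\mu$ of block $e$. The largest order of a nilpotent subgroup of $G$ with image $Y$ in $K$ is
\[
v(Y)=|Y|\prod_e\mu_e(\pi_e(Y)).
\]
Indeed, the natural maps from $G$ to the blocks show that this is an upper bound. Conversely, choose in each block a nilpotent subgroup $N_e$ that realises $\mu_e(\pi_e(Y))$. The elements of $DY$ that map into every $N_e$ form a subgroup of order $v(Y)$ with image $Y$, and it is nilpotent because it embeds in $Y\times\prod_eN_e$.

Let $Y$ be a subgroup at which $v$ is maximal. The groups $\pi_e(Y)$ depend only on the projections of $Y$ to the six direct factors of $K$, so $Y$ is the product of these projections. Moreover,
\begin{equation}\label{e: proper}
\pi_e(Y)\neq\Z_p\times\Z_q\quad\text{for every block }e.
\end{equation}
For otherwise the preimage of $\Z_p$ in $Y$ would have index $q$, and by Lemma~\ref{l: block} it would have a greater value of $v$.

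Suppose that the large nilpotent subgroups of $G$ are conjugate. Since $K$ is abelian, they all have the same image in $K$, so $Y$ is the only subgroup at which $v$ is maximal. Interchanging the primed and unprimed coordinates preserves $v$. Hence $Y=(A_0\times B_0\times C_0)^2$ for some subgroups $A_0\leq A$, $B_0\leq B$ and $C_0\leq C$.

Let the \emph{support} of $A_0$ or $C_0$ be the set of coordinates that do not vanish on it. By \eqref{e: proper} and Lemma~\ref{l: block},
\[
v(Y)/v(1)=\bigl(g(A_0)\,|B_0|\,h(C_0)\bigr)^2,
\]
where $g(A_0)$ is $|A_0|$ divided by a factor $a$ for each coordinate in its support, and $h(C_0)$ is $|C_0|$ divided by a factor $b$, $c$, $c$ for each of the coordinates $1$, $2$, $3$, respectively, in its support.

If the support of $A_0$ has size $k\geq1$, then $|A_0|\leq2^{k-1}$. A similar bound holds for $C_0$. Direct calculation gives
\begin{gather*}
2/a^2<4/a^3<2,\qquad 3.1<g(A)=8/a^4<3.2,\\
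7/(bc)<1,\qquad 7/c^2<1.1,\qquad 1.3<h(C)=49/(bc^2)<1.4.
\end{gather*}
We now apply \eqref{e: proper} in three cases.
\begin{enumerate}
\item If $B_0\neq0$, then $A_0=0$ and $z_1$ vanishes on $C_0$. Hence $g(A_0)|B_0|h(C_0)<3\times1.1$.
\item If $B_0=0$ and $C_0\neq0$, then $z_2$ or $z_3$ does not vanish on $C_0$, so $x_1$ vanishes on $A_0$. Hence $g(A_0)|B_0|h(C_0)<2\times1.4$.
\item If $B_0=0$ and $C_0=0$, then $g(A_0)|B_0|h(C_0)<3.2$.
\end{enumerate}
In every case $v(Y)/v(1)<3.3^2<11$. On the other hand, the subgroup $Y^*=(A\times0\times C)\times(0\times B\times0)$ satisfies \eqref{e: proper}, and
\[
v(Y^*)/v(1)=3\,g(A)\,h(C)>3\times3.1\times1.3>12.
\]
This contradicts the maximality of $v(Y)$.
\end{proof}

Both of our constructions use the primes $2$, $3$ and $7$, and both use several minimal normal subgroups. We have not determined how far these features can be avoided.

\begin{question}\leavevmode
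\begin{enumerate}
\item For which sets of primes $\pi$ are the large nilpotent subgroups of every $\pi$-group conjugate?
\item Are the large nilpotent subgroups of every almost simple group conjugate?
\end{enumerate}
\end{question}

\end{document}
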